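\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\omega}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\BLR}{\operatorname{BLR}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\lelex}{\leq_{\mathrm{lex}}}
\newcommand{\gelex}{\geq_{\mathrm{lex}}}

\begin{document}

\title{Short Proofs of Two Characterizations of Superhighness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhao and Yu proved that a set is superhigh exactly when it computes a
dominant function whose thresholds are boundedly limit recursive in the set.
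Zhao's paper deduces that the superhigh r.e.\ degrees are the degrees of
the supermaximal sets. We give short, self-contained proofs of both theorems.
For the first, Martin's dominant function already has the required
thresholds. For the second, we divide the natural numbers into long
intervals and hold a knockout tournament in each. The losers form a
supermaximal set of the prescribed degree, and no priority argument is needed.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}\label{sec:intro}

Two theorems of Martin~\cite{Martin} describe highness without mentioning the
jump. A set is high if and only if it computes a \emph{dominant} function,
that is, an eventual upper bound for each recursive function. An r.e.\ degree
is high if and only if it contains a maximal set. Mohrherr~\cite{Mohrherr}
introduced the stronger property $\emptyset''\leq_{\mathrm{tt}}A'$, and
sets $A$ with this property are called \emph{superhigh}.
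Kjos-Hanssen and Nies~\cite{KHN} raised the problem of describing them by
domination. Analogues of both of Martin's theorems appear in a recent
paper of Zhao~\cite{Zhao}. They use the following notions.

\begin{definition}[Cole and Simpson~\cite{CS}]\label{def:blr}
The class $\BLR(A)$ of functions \emph{boundedly limit recursive in $A$}
consists of the limits $h(e)=\lim_sH(e,s)$, where $H\leq_TA$ and, for some
recursive $r$, each sequence $H(e,\cdot)$ changes value fewer than $r(e)$ times.
\end{definition}

\begin{definition}[Zhao~\cite{Zhao}]\label{def:supermax}
A coinfinite r.e.\ set $A$ is \emph{supermaximal} if some $g\in\BLR(A)$ has
the following property: for all $e$ and all $x,y\notin A$ greater than $g(e)$,
we have $x\in W_e$ if and only if $y\in W_e$.
\end{definition}

Allowing an arbitrary function $g$ here gives the definition of a maximal set.

We reprove the two results at full strength. Theorem~\ref{thm:threshold} is
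the solution of Zhao and Yu to the problem of Kjos-Hanssen and
Nies~\cite[Theorem~3.1]{Zhao}. Theorem~\ref{thm:supermax} determines the
degrees of the supermaximal sets~\cite[Theorem~3.2]{Zhao}. The proofs
in~\cite{Zhao} are the only earlier ones that we know. We do not treat the
results of that paper on asymptotic density.

Section~\ref{sec:threshold} concerns domination. In~\cite{Zhao}, the dominant
function and its thresholds are built together in stages from a truth-table
reduction, with a rule for raising the thresholds. We observe that no
construction is needed. The function in the usual proof of Martin's theorem
works, and its threshold is the settling time of the approximation to
$\emptyset''$. The converse comes down to one $\Sigma^0_1(A)$ question about
the threshold.

Section~\ref{sec:supermax} contains the larger simplification. The
supermaximal set of~\cite{Zhao} comes from a movable-marker construction that
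interleaves coding, permitting and the maximization of states. Its
verification takes six claims, and it appeals to
\cite[Theorem~6.12]{CS} for the equality $\BLR(D)=\BLR(\emptyset')$ when $D$
is superhigh and r.e. We separate the degree from the states. The degree is
fixed in advance by a partition of $\N$ into intervals. The set is then
enumerated by one rule: when two remaining numbers are found to share an
interval, the one with the lower state is eliminated. Different intervals
never interact, so there is no injury. A short application of the recursion
theorem replaces the appeal to~\cite{CS}.

Several ingredients are classical. States go back to
Friedberg~\cite{Friedberg}. Choosing numbers of highest state within bounds
given by a dominant function is the familiar way to compute a cohesive set
from a high oracle; compare Jockusch~\cite{Jockusch}. The passage from
dominant functions to interval partitions is standard in set
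theory~\cite{Blass}, and Lemma~\ref{lem:intervals} is a sparse variant of
Dekker's nondeficiency stages~\cite{Dekker}. The use of the recursion theorem
in Lemma~\ref{lem:decide} adapts the idea behind Nies's theorem that superlow
r.e.\ sets are jump traceable~\cite{Nies}; see also~\cite{CS}. The step that
we have not seen elsewhere is the tournament of Lemma~\ref{lem:tournament},
which makes the set of chosen numbers co-r.e.

\subsection{Preliminaries}

Our notation follows Soare~\cite{Soare}, and sets are identified with their
characteristic functions. We write $\Phi_e$ for the $e$th partial recursive
function and $W_e$ for its domain. The notation $\Phi_e(n)[s]\mathord\downarrow$
means that the computation halts within $s$ steps with a value at most $s$.
The set $\Tot$ of indices of total functions is $\Pi^0_2$-complete under
many-one reductions, so $A$ is superhigh exactly when
$\Tot\leq_{\mathrm{tt}}A'$. By its definition, $\BLR(A)$ depends only on the
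Turing degree of $A$.

The first lemma is well known (see~\cite{CS}). We include its proof for
completeness.

\begin{lemma}\label{lem:tt}
For sets $X$ and $A$, we have $X\leq_{\mathrm{tt}}A'$ if and only if
$X\in\BLR(A)$.
\end{lemma}

\begin{proof}
Evaluating a truth table along an $A$-recursive enumeration of $A'$ gives an
approximation with at most one change for each query. Conversely, let $H$ and
$r$ witness $X\in\BLR(A)$. Increasing $r$ by one, we may assume that $H$ is
$\{0,1\}$-valued and that $H(e,0)=0$. For $1\leq j\leq r(e)$, ask $A'$ whether
$H(e,\cdot)$ changes at least $j$ times. Then $X(e)$ is the parity of the
number of positive answers.
\end{proof}

\begin{lemma}\label{lem:closure}
Let $h\in\BLR(A)$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $u\leq_TA$ and $L_e$ is a nonempty finite list computed from $e$, then
the function $e\mapsto u(\max_{i\in L_e}h(i))$ is in $\BLR(A)$.
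\item If $\theta$ is recursive and $P\subseteq\N^2$ is $A$-r.e., then
$\{e:(e,h(\theta(e)))\in P\}\leq_{\mathrm{tt}}A'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ and $r$ witness $h\in\BLR(A)$. For (i), substituting $H(i,s)$ for
$h(i)$ gives an approximation with fewer than $\sum_{i\in L_e}r(i)$ changes.
For (ii), guess ``yes'' at stage $s$ if $(e,H(\theta(e),s))$ has entered $P$
by that stage. The guess changes at most once on each interval of stages on
which $H(\theta(e),\cdot)$ is constant, hence fewer than $2r(\theta(e))$ times
in all. Its limit is correct, so Lemma~\ref{lem:tt} applies.
\end{proof}

\section{Settling times and superhighness}\label{sec:threshold}

We begin with the characterization by domination.

\begin{theorem}[Zhao and Yu~{\cite[Theorem~3.1]{Zhao}}]\label{thm:threshold}
For a set $A$, the following are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)}]
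\item $A$ is superhigh.
\item Some $f\leq_TA$ and $h\in\BLR(A)$ satisfy $\Phi_e(n)\leq f(n)$ whenever
$e\in\Tot$ and $n\geq h(e)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). By Lemma~\ref{lem:tt}, $\Tot$ has a $\{0,1\}$-valued
approximation $T\leq_TA$ with a recursive bound on its changes. Put
\begin{align*}
 h(e)&=\min\{s\geq e:(\forall t\geq s)\;T(e,t)=\Tot(e)\},\\
 f(n)&=\min\{s\geq n:(\forall e\leq n)\,
       [T(e,s)=1\Rightarrow\Phi_e(n)[s]\mathord\downarrow]\}.
\end{align*}
We approximate $h(e)$ by the larger of $e$ and the latest stage at which
$T(e,\cdot)$ has taken a value different from its previous one. This guess
changes only when $T(e,\cdot)$ does, so $h\in\BLR(A)$. Every sufficiently large
$s$ satisfies the condition defining $f(n)$, so $f$ is total and $f\leq_TA$.
If $e\in\Tot$ and $n\geq h(e)$, then $e\leq n$ and $T(e,f(n))=1$. Hence
$\Phi_e(n)[f(n)]\mathord\downarrow$, and so $\Phi_e(n)\leq f(n)$.

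(ii)$\Rightarrow$(i). Take a recursive $\theta$ with
\begin{equation}\label{eq:theta}
 \Phi_{\theta(e)}(n)\simeq
 \min\{s:(\forall m\leq n)\;\Phi_e(m)[s]\mathord\downarrow\}.
\end{equation}
Then
\[
 e\notin\Tot\iff
 (\exists n\geq h(\theta(e)))(\exists m\leq n)\;\Phi_e(m)[f(n)]\mathord\uparrow.
\]
Indeed, if some $\Phi_e(m)$ diverges, then every large $n$ is a witness. If
$\Phi_e$ is total, then so is $\Phi_{\theta(e)}$, and (ii) applied to
$\theta(e)$ excludes any witness. The right side is an $A$-r.e.\ property of
$(e,h(\theta(e)))$, so $\Tot\leq_{\mathrm{tt}}A'$ by
Lemma~\ref{lem:closure}(ii).
\end{proof}

For oracles below $\emptyset'$, the same settling time also bounds the finite
r.e.\ sets. This will be used in the next section.

\begin{lemma}\label{lem:decide}
Let $D\leq_T\emptyset'$ be superhigh. There are $f\leq_TD$ and $b\in\BLR(D)$
such that, for all $i$ and all $x\geq b(i)$,
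\begin{enumerate}[label=\textnormal{(\roman*)}]
\item if $W_i$ is infinite, then $W_i$ meets $[x,f(x)]$;
\item if $W_i$ is finite, then $W_i\subseteq[0,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $T$, $h$ and $f$ from $D$ as in the first half of the preceding proof.
Take a recursive $a$ such that $\Phi_{a(i)}(x)$ is the first number $y\geq x$
enumerated into $W_i$. If $W_i$ is infinite, then $\Phi_{a(i)}$ is total.
Thus (i) holds for $x\geq h(a(i))$.

When $W_i$ is finite, let $w_i=\max(W_i\cup\{0\})$. The map $i\mapsto w_i$ is
partial recursive in $\emptyset'$, and $T\leq_T\emptyset'$. Hence the relation
``$W_i$ is finite and $T(j,w_i)=1$'' is $\Sigma^0_2$, and so is equivalent to
$p(i,j)\notin\Tot$ for some recursive $p$. The recursion theorem with
parameters gives a recursive $k$ with $\Phi_{k(i)}=\Phi_{p(i,k(i))}$. For
finite $W_i$ we obtain
\[
 k(i)\notin\Tot\iff T(k(i),w_i)=1.
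\]
So $T(k(i),\cdot)$ is wrong at stage $w_i$, and therefore $w_i<h(k(i))$.
Put $b(i)=\max\{h(a(i)),h(k(i))\}$. This function is in $\BLR(D)$ by
Lemma~\ref{lem:closure}(i).
\end{proof}

\section{Tournaments and supermaximal sets}\label{sec:supermax}

We first choose the intervals. Their endpoints will form a co-r.e.\ set, so
that we can enumerate the pairs of numbers that share an interval.

\begin{lemma}\label{lem:intervals}
Let $D$ be an r.e.\ set with recursive enumeration $(D_s)_{s\in\N}$, and let
$f\leq_TD$. There is a $D$-recursive sequence $0=t_0<t_1<\cdots$ with co-r.e.\
range such that, for every $n$, we have $t_{n+1}>f(t_n)$ and $D_s(n)=D(n)$ for
all $s\geq t_{n+1}$.
\end{lemma}

\begin{proof}
Write $f=\Gamma^D$. A \emph{certificate} for $x$ is a binary string $\sigma$,
minimal in the prefix order, such that $|\sigma|>x$ and $\Gamma^\sigma(x)$
halts within $|\sigma|$ steps with a value less than $|\sigma|$. Being a
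certificate for $x$ is decidable, and exactly one initial segment $\sigma_x$
of $D$ is one. Let $m(x)$ be the least $s\geq|\sigma_x|$ such that $D_s$
extends $\sigma_x$. Then $m\leq_TD$ and $m(x)>\max\{x,f(x)\}$. Since the sets
$D_s$ increase to $D$, every $D_s$ with $s\geq m(x)$ extends $\sigma_x$.

The graph of $m$ is $\Pi^0_1$. Indeed, $m(x)=s$ if and only if some
certificate $\sigma$ for $x$ of length at most $s$ satisfies
\[
 (\forall v\geq|\sigma|)\,[D_v\text{ extends }\sigma\iff v\geq s].
\]
Put $t_0=0$ and $t_{n+1}=m(t_n)$. A number $t$ occurs in this sequence if and
only if one of the finitely many chains $0=x_0<\cdots<x_l=t$ has
$m(x_j)=x_{j+1}$ for all $j<l$. This is again a $\Pi^0_1$ condition. The other
assertions follow from the properties of $m$, as $|\sigma_{t_n}|>t_n\geq n$.
\end{proof}

Next we choose one number from each interval. The \emph{state} of $x$, and its
state at stage $s$, are the sets
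\[
 S(x)=\{e:x\in W_e\},\qquad S_s(x)=\{e\leq s:x\in W_{e,s}\}.
\]
Sets are compared lexicographically: $X\lelex Y$ if $X=Y$ or the least number
on which they differ belongs to $Y$. This linear order extends inclusion, so
$S_s(x)$ is nondecreasing in $s$. Note also that
\begin{equation}\label{eq:lex}
 X\gelex F\iff X\cap[0,e]\gelex F\qquad\text{for }F\subseteq[0,e].
\end{equation}

\begin{lemma}\label{lem:tournament}
Let $(I_n)_{n\in\N}$ be a partition of $\N$ into nonempty finite sets such
that $E=\bigcup_n(I_n\times I_n)$ is r.e. There are an r.e.\ set $A$ omitting
exactly one element $c_n$ of each $I_n$, and sets $R_F$, r.e.\ uniformly in the
finite set $F$, such that for all $n$ and $F$,
\[
 S(c_n)\gelex F\iff R_F\cap I_n\neq\varnothing.
\]
\end{lemma}

\begin{proof}
List $E$ recursively as $(x_s,y_s)_{s\in\N}$, and let $A_0=\varnothing$. If
$x_s$ and $y_s$ are distinct and both lie outside $A_s$, form $A_{s+1}$ by
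adding the one whose state at stage $s$ is lower, adding $x_s$ in case of a
tie. Otherwise let $A_{s+1}=A_s$. Put $A=\bigcup_sA_s$ and
\[
 R_F=\{x:(\exists s)\,[x\notin A_s\text{ and }S_s(x)\gelex F]\}.
\]

Fix $n$. An eliminated number leaves behind an opponent in the same $I_n$
whose current state is at least as high. Hence $I_n\setminus A_s$ is never
empty, and the lexicographic maximum
\[
 M_s=\max\{S_s(x):x\in I_n\setminus A_s\}
\]
is nondecreasing in $s$. The set $I_n$ is finite and each pair of its elements
is listed, so exactly one element $c_n$ survives, and $M_s=S_s(c_n)$ for all
large $s$. Now $R_F$ meets $I_n$ if and only if $M_s\gelex F$ for some $s$.
By monotonicity, this holds if and only if $S_s(c_n)\gelex F$ for all large
$s$. By \eqref{eq:lex}, that is equivalent to $S(c_n)\gelex F$.
\end{proof}

For sufficiently long intervals, whether $R_F$ meets $I_n$ eventually depends
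only on whether $R_F$ is infinite. This gives the theorem.

\begin{theorem}[{\cite[Theorem~3.2]{Zhao}}]\label{thm:supermax}
An r.e.\ degree contains a supermaximal set if and only if it is superhigh.
\end{theorem}

\begin{proof}
Let $A$ be supermaximal with witness $g$, and take $\theta$ from
\eqref{eq:theta}. The set $W_{\theta(e)}$ equals $\N$ if $e\in\Tot$ and is
finite otherwise. It contains all or none of the infinitely many numbers
$x>g(\theta(e))$ outside $A$. Therefore
\[
 e\in\Tot\iff(\exists x>g(\theta(e)))\;x\in W_{\theta(e)}\setminus A,
\]
and $A$ is superhigh by Lemma~\ref{lem:closure}(ii).

Conversely, let $D$ be r.e.\ and superhigh. Take $f$ and $b$ from
Lemma~\ref{lem:decide}, then $(t_n)$ from Lemma~\ref{lem:intervals}, and put
$I_n=[t_n,t_{n+1})$. Numbers $x\leq y$ share an interval exactly when no $t_n$
lies in $(x,y]$, which is an r.e.\ condition. So Lemma~\ref{lem:tournament}
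supplies $A$, $(c_n)$ and a recursive function $j$ with $R_F=W_{j(F)}$.

We have $A\equiv_TD$. To decide whether $x\in A$, use $D$ to find the interval
containing $x$, and enumerate $A$ until only one element of that interval
remains. In the other direction, $A$ computes the increasing sequence $(c_n)$,
and $D(n)=D_{c_{n+1}}(n)$ because $c_{n+1}\geq t_{n+1}$.

To see that $A$ is supermaximal, let
\[
 N(e)=\max\{b(j(F)):F\subseteq[0,e]\},\qquad g(e)=t_{N(e)}.
\]
Lemma~\ref{lem:closure}(i) gives $g\in\BLR(D)=\BLR(A)$. Suppose that
$c_n>g(e)$ and $F\subseteq[0,e]$. Then $t_n\geq n\geq N(e)\geq b(j(F))$.
Since $[t_n,f(t_n)]\subseteq I_n$, Lemma~\ref{lem:tournament} and
Lemma~\ref{lem:decide} with $x=t_n$ give
\begin{equation}\label{eq:final}
 S(c_n)\gelex F\iff R_F\cap I_n\neq\varnothing\iff R_F\text{ is infinite}.
\end{equation}
By \eqref{eq:lex}, $S(c_n)\cap[0,e]$ is thus the lexicographically greatest
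$F\subseteq[0,e]$ for which $R_F$ is infinite. This set does not depend on
$n$. Hence $W_e$ contains all or none of the numbers $c_n>g(e)$.
\end{proof}

\begin{remark}
The same argument proves, without priority, Martin's theorem that every high
r.e.\ degree contains a maximal set. Given a high r.e.\ set $D$, apply
Lemmas~\ref{lem:intervals} and~\ref{lem:tournament} with any dominant
$f\leq_TD$. As above, $A\equiv_TD$. Every infinite r.e.\ set meets $[x,f(x)]$
for almost all $x$, so for each $F$ the equivalences \eqref{eq:final} hold for
almost all $n$. Thus $A$ is maximal.
\end{remark}

\end{document}
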